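# UNIFORM EXACT LARGE DEVIATIONS FOR RENEWAL REWARD PROCESSES WITH ARBITRARY WAITING TIME TAILS

Claude

*Autonomous unpublished manuscript*

Let $W(x)$ be the reward that a planar random walk with steps $(X_n,Y_n)$ has collected just before its first coordinate passes $x$. Chi (2007) found uniform exact asymptotics of $\Pr\{W(x)\ge y\}$ under smoothness assumptions, in the range where the last waiting time stays short. We remove the smoothness and nonlattice assumptions, and replace the condition on the tail of $X$ by one that is also necessary, except possibly at one point. We then obtain a single asymptotic formula that remains valid when this condition fails. It needs no regularity of the tail of $X$, allows $X$ to take both signs, and is uniform through the transition to a macroscopic last waiting time.

*AMS subject classifications.* Primary 60F10; secondary 60K05, 60G50.

*Key words and phrases.* Exact large deviations, renewal reward process, killed renewal measure, phase transition.

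## 1. Introduction.

### 1.1. *Background.*

Consider a random walk $Z_n=(S_n,V_n)$, $Z_0=0$, whose steps are independent copies of $(X,Y)$. For $x\ge0$, put
$$N(x)=\min\{n:S_n>x\}-1,\qquad S(x)=S_{N(x)},\qquad W(x)=V_{N(x)}.$$
Our standing assumptions are
$$\sup_nS_n=\infty\ \text{a.s.},\qquad (X,Y)\text{ is not carried by a line through the origin.}\tag{1.1}$$
Write $\bar F(s)=\Pr\{X>s\}$, $\beta_X=\limsup_{s\to\infty}s^{-1}\log\bar F(s)$, and
$$\mathcal M(t,s)=E[e^{tY-sX}],\qquad h(t)=\inf\{s:\mathcal M(t,s)\le1\},\qquad h^*(c)=\sup_t\{ct-h(t)\}.$$

Chi [8, Theorem 1.2] proved that, uniformly for $t$ near a point $\tau_0>0$,
$$\Pr\{W(x)\ge xh'(t)\}\sim\frac{\phi(t)}{t\sqrt{2\pi xh''(t)}}\,e^{-xh^*(h'(t))},\tag{1.2}$$
and gave a lattice analogue. Besides a local exponential moment, the hypotheses are a smooth density component for $X$, smoothness of $E[e^{tY}|X]$, a conditional nonlattice property, further exponential moments of all orders if $X$ can be negative, and $h(\tau_0)>\beta_X$.

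For positive waiting times, the theory has since advanced considerably. Borovkov and Mogulskii [4] (see also [3]) proved integro-local theorems for nonlattice vectors under Cramér's condition. Mogulskii [12] treated arithmetic vectors, and Bakay and Shklyaev [1] treated vector rewards. The theorems of [4, 12] are uniform on compact subsets of the *regular zone*, where $h(t)>\beta_X$. Earlier, Höglund [10] had studied closely related first passage probabilities for planar walks.

When $h(t)<\beta_X$, one unfinished waiting time may occupy a positive fraction of $[0,x]$. On the logarithmic scale this is understood; see [11, 16]. If $s^{-1}\log\bar F(s)$ has no limit, the upper and lower bounds of [16] may even involve different rate functions. Exact asymptotics in the irregular zone were obtained for $X>0$ by Mogulskii and Prokopenko [13]. As far as we know, they require a prescribed form of the tail and stay away from the boundary of the zone. For a similar transition in the occupation time of Brownian motion with drift, Budway, Sasada and Shkolnikov [7] recently found sharp asymptotics below, at and above the critical value.

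Our main result, Theorem 1.3, covers both zones and the boundary between them by one formula. To our knowledge, it is the first to do so for arbitrary tails, and it is new even for $X>0$.

### 1.2. *Overview.*

The proof in [8] passes through the moment generating function of $W(x)$, whose behavior changes at $h(t)=\beta_X$. We work instead with the joint law of $(S(x),W(x))$. It equals $\bar F(x-u)$ times the renewal measure of the walk killed above $x$. The use of a two-dimensional renewal measure follows [4, 10].

We first prove a local theorem for the killed measure, handling the killing by time reversal. We then cut the quadrant $\{u\le x,\ v\ge y\}$ into boxes and tilt each box in its own direction. The tail $\bar F$ is never approximated. Since it is monotone, the error made in one box is small compared with the main term of a neighboring box, however wildly $\bar F$ varies.

*Notation.* A *rectangle* is a product of two intervals of any kind. It is *$L$-close* to $z$ if it lies in $z+[-L,L]^2$. The letter $C$ denotes constants that may change from line to line.

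Let $G$ be the closed subgroup of $\mathbb R^2$ generated by the support of $(X,Y)$. By (1.1), $G$ is a nonsingular linear image of $\mathbb R^2$, $\mathbb R\times\mathbb Z$ or $\mathbb Z^2$. Let $m$ be its Haar measure, viewed as a measure on $\mathbb R^2$ and normalized by $m([-r,r]^2)\sim4r^2$ as $r\to\infty$.

### 1.3. *Main results.*

Call $t$ *regular* if $h(t)$ is finite, $\mathcal M$ is finite near $(t,h(t))$, and
$$\mu(t):=E[Xe^{tY-h(t)X}]>0.$$
Then $\mathcal M(t,h(t))=1$. Let $P_t$, with expectation $E_t$, be the law of the walk whose step distribution is tilted by $e^{tY-h(t)X}$. The function $h$ is convex. By the implicit function theorem, the regular points form an open set on which $h$ is analytic, with
$$h'(t)=E_tY/\mu(t),\qquad h''(t)=E_t[(Y-h'(t)X)^2]/\mu(t)>0.$$
Define
$$\kappa(t)=\frac1{\mu(t)\sqrt{2\pi h''(t)}},\qquad q_t(s)=P_t\Big\{\inf_{n\ge0}S_n\ge-s\Big\},\quad s\ge0,$$
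so that $q_t\equiv1$ when $X\ge0$. The tilted killed renewal measure is
$$U_{x,t}(B)=\sum_{n\ge0}P_t\Big\{Z_n\in B,\ \max_{k\le n}S_k\le x\Big\}.$$

**THEOREM 1.1** (Killed renewal measures). *Let $K$ be a compact set of regular points and $L>0$. As $u_0\to\infty$,*
$$\sqrt{u_0}\,U_{x,t}(B)=\kappa(t)\int_Bq_t(x-u)\,m(du,dv)+o(1),\tag{1.3}$$
*uniformly in $t\in K$, $x\ge0$ and rectangles $B\subset\{u\le x\}$ that are $L$-close to $(u_0,h'(t)u_0)$.*

We next determine when the classical form (1.2) is correct. Let $Q=(-\infty,x]\times[y,\infty)$ and
$$\psi_t(s)=e^{-h(t)s}\bar F(s),\qquad A_t(x,y)=\frac1{\mu(t)}\int_Q\psi_t(x-u)q_t(x-u)e^{-t(v-y)}\,m(du,dv).$$

**THEOREM 1.2** (Uniform exact LDP, classical form).

(1) *Let $I\subset(0,\infty)$ be a compact set of regular points, none of which has both $h'(t)=0$ and $h(t)=\beta_X$. Suppose that $\int_0^\infty\psi_t<\infty$ for all $t\in I$. Then $A_t(x,y)$ is bounded away from $0$ and $\infty$, and, with $y=xh'(t)$,*
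$$\sup_{t\in I}\left|\frac{\sqrt{2\pi xh''(t)}}{A_t(x,y)}\,e^{xh^*(h'(t))}\Pr\{W(x)\ge y\}-1\right|\to0,\qquad x\to\infty.\tag{1.4}$$

(2) *If $t>0$ is regular and $\int_0^\infty\psi_t=\infty$, then $\sqrt x\,e^{xh^*(h'(t))}\Pr\{W(x)\ge xh'(t)\}\to\infty$.*

In the two principal cases, put
$$a(t)=\frac1t\quad\text{if }G=\mathbb R^2,\qquad a(t)=\frac d{1-e^{-td}}\quad\text{if }G=\mathbb R\times d\mathbb Z\text{ and }y\in d\mathbb Z.\tag{1.5}$$
Then $A_t(x,y)=a(t)\phi(t)$, where
$$\phi(t)=\frac1{\mu(t)}\int_0^\infty e^{-h(t)s}\,\bar F(s)\,P_t\Big\{\inf_nS_n\ge-s\Big\}\,ds.\tag{1.6}$$
In [8] the constant is a difference of two terms, and the moments of all orders are used to prove it positive. In the form (1.6), positivity is automatic.

**PROPOSITION 1.1.** *Under the hypotheses of Theorem 1.2 or 1.3 of [8], $\tau_0$ is regular, $h(\tau_0)>\beta_X$, and $G$ is $\mathbb R^2$ or $\mathbb R\times d\mathbb Z$, respectively. Both theorems therefore follow from Theorem 1.2(1) above.*

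We now drop the integrability of $\psi_t$. Let $K=[t_1,t_2]$ be an interval of regular points with $t_2>0$. Put $c_i=h'(t_i)$ and
$$\mathcal C=\{(u,v):u\ge1,\ c_1u\le v\le c_2u\}.$$
On $\mathcal C$, define $\theta=\theta(u,v)\in K$ by $h'(\theta)=v/u$, and set
$$H(u,v)=uh^*(v/u),\qquad \rho(u,v)=\kappa(\theta)\,u^{-1/2}e^{-H(u,v)}.$$
Let $\Lambda_x$ be the measure on $\mathcal C\cap\{u\le x\}$ given by
$$\Lambda_x(du,dv)=\bar F(x-u)\,q_\theta(x-u)\,\rho(u,v)\,m(du,dv).$$
Fix $\gamma\in\mathbb R$ such that
$$\bar F(s+r)\le Ce^{\gamma r}\bar F(s),\qquad r,s\ge0.\tag{1.7}$$
*The choice $\gamma=0$ is available for every law of $X$.*

**THEOREM 1.3** (Uniform exact LDP, arbitrary tails). *Given $\varepsilon>0$,*
$$\Pr\{W(x)\ge y\}\sim\Lambda_x(Q)\tag{1.8}$$
*uniformly over $x>0$ with*
$$c_1+\varepsilon\le y/x\le c_2-\varepsilon,\tag{1.9}$$
*in each of the following cases:*

(a) *$y\to+\infty$ and $h(t_2)>\gamma$;*

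(b) *$y\to-\infty$, and either $t_1<0$ or $h(t_1)>\gamma$.*

*More generally, $\Pr\{(S(x),W(x))\in B\}=\Lambda_x(B)+o(\Lambda_x(Q))$ uniformly over rectangles $B\subset Q$.*

With $\gamma=0$, the hypotheses concern only the interval $K$. They do not compare $h$ with $\beta_X$, and they allow $y=o(x)$. The last assertion identifies the conditional law of the unfinished waiting time $x-S(x)$ given $W(x)\ge y$.

**COROLLARY 1.1.** *If in addition $t_1>0$ and one of the cases in (1.5) holds, then, with $\theta=\theta(u,y)$ and the same uniformity,*
$$\Pr\{W(x)\ge y\}\sim\int_{\{u\le x:\ (u,y)\in\mathcal C\}}a(\theta)\,q_\theta(x-u)\,\bar F(x-u)\,\rho(u,y)\,du.\tag{1.10}$$

For regular tails, the transition becomes explicit.

**COROLLARY 1.2.** *Let $t_1>0$ and assume one of the cases in (1.5). Suppose that $\bar F(s)=e^{\beta s}\ell(s)$ with $\ell$ regularly varying of index $\alpha\in\mathbb R$. Let $t_*\in(t_1,t_2)$ satisfy $h(t_*)=\beta$ and $c_*:=h'(t_*)\ne0$. Put*
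$$u_*=y/c_*,\qquad s_*=x-u_*,\qquad \sigma=\sqrt{h''(t_*)u_*}\,/|c_*|,\qquad g(s)=q_{t_*}(s)\ell(s)\mathbf 1\{s\ge0\},$$
*and let $\xi$ be standard normal. For fixed $M>0$, uniformly as $u_*\to+\infty$ subject to (1.9) and $s_*\ge-M\sigma$,*
$$\Pr\{W(x)\ge y\}\sim\frac{a(t_*)}{|c_*|\mu(t_*)}\,e^{\beta x-t_*y}\,E[g(s_*+\sigma\xi)].\tag{1.11}$$
*Moreover, with $z=s_*/\sigma$,*
$$E[g(s_*+\sigma\xi)]\sim\begin{cases}\ell(s_*),& s_*\ge\varepsilon x,\\[2pt] \ell(\sigma)\,E[(z+\xi)^\alpha;\ \xi>-z],& |z|\le M,\ \alpha>-1,\\[2pt] (2\pi\sigma^2)^{-1/2}e^{-z^2/2}\int_0^\infty g,& |z|\le M,\ \alpha<-1.\end{cases}\tag{1.12}$$

For $X>0$, we claim no priority for (1.4) in the regular zone with nonlattice or arithmetic steps, which is the setting of [1, 4, 12]. Nor do we claim it for the first line of (1.12), which may overlap with [13]; we have not consulted the full text of that paper. Our results give no rate of convergence, and they do not treat tilts at which $\mathcal M$ fails to be finite in a neighborhood.

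Examples are given in Section 2. Section 3 establishes Theorem 1.1, and Section 4 establishes Theorems 1.2 and 1.3. The corollaries and Proposition 1.1 are derived in Section 5. Two technical lemmas are proved in Section 6.

## 2. Examples.

**EXAMPLE 2.1.** Let $Y=\eta-X$, where $X$ and $\eta$ are independent exponential variables with means $1$ and $2/9$. Every $t<9/2$ is regular, $G=\mathbb R^2$, $\beta_X=-1$, and
$$h(t)=\frac9{9-2t}-1-t,\qquad \mu(t)=1-\frac{2t}9.$$
The equation $h(t)=-1$ has roots $3/2$ and $3$, where $h'$ equals $-1/2$ and $1$. So the whole range $-x/2\le y\le x$ is excluded from (1.2).

Apply Corollary 1.2 with $K=[1,4]$, and let $\Phi$ be the normal distribution function. Uniformly in the stated ranges,
$$\Pr\{W(x)\ge y\}\sim\begin{cases}e^{-x-3y}\,\Phi\Big(\dfrac{x-y}{\sqrt{8y/3}}\Big),& y\to+\infty,\ y\le x+M\sqrt x,\\[10pt] 2e^{-x-3y/2}\,\Phi\Big(\dfrac{x+2y}{\sqrt{8|y|/3}}\Big),& y\to-\infty,\ y\ge-x/2-M\sqrt x.\end{cases}$$

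The second line, used at a fixed large negative $y$, gives $\Pr\{W(x)\ge0\}=O(e^{-x})$. On the other hand, $\Pr\{W(x)=0\}\ge e^{-x}$, while $\Lambda_x(Q)$ is continuous in $y$. Hence the condition $|y|\to\infty$ cannot be omitted from Theorem 1.3.

**EXAMPLE 2.2.** Again let $Y=\eta-X$ with $\eta$ exponential and independent of $X$. Now let $X>0$ have *any* law with $E\eta<EX\le\infty$. Then $W(x)$ is the net loss of an insurer at the last claim up to time $x$.

For $0<t<1/E\eta$, the number $h(t)+t$ is the positive root $r$ of $E[e^{-rX}]E[e^{t\eta}]=1$. Thus all such $t$ are regular, $h'(t)<0$ for small $t$, and $h(t),h'(t)\to\infty$ as $t\uparrow1/E\eta$. Theorem 1.3(a) with $\gamma=0$ gives the exact asymptotics for all $y\to\infty$ with $y=O(x)$.

Suppose further that $X$ is nonarithmetic and $\bar F$ is regularly varying. Then $t_*$ is the positive root of $E[e^{tY}]=1$, and
$$\Pr\{W(x)\ge y\}\sim\frac{\bar F(x-y/c_*)}{t_*E[Ye^{t_*Y}]}\,e^{-t_*y},\qquad y\to\infty,\quad y\le(c_*-\varepsilon)x.$$

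**EXAMPLE 2.3.** Let $Y\equiv1$, and let $X$ equal $-1$ or $\sqrt2$ with equal probabilities. Here $X$ has no density component and takes both signs, $Y$ is an affine function of $X$, and $G$ is a skew lattice. Theorem 1.2(1) applies to $N(x)$ on every compact subset of $(0,-\log\min_sE[e^{-sX}])$.

## 3. Uniform local behavior of killed renewal measures.

In this section, $K$ is a compact set of regular points and all estimates are uniform in $t\in K$. Since $E_t[e^{-\lambda X}]=1-\lambda\mu(t)+O(\lambda^2)$, there are $\lambda_0,\delta>0$ with
$$P_t\{S_n\le r\}\le e^{\lambda_0r-\delta n},\qquad r\in\mathbb R.\tag{3.1}$$
Write $\underline S_k=\min_{0\le n\le k}S_n$. For $s\ge0$,
$$0\le P_t\{\underline S_k\ge-s\}-q_t(s)\le\sum_{n>k}P_t\{S_n<0\}\le Ce^{-\delta k}.\tag{3.2}$$
We shall also use
$$\inf_{t\in K}q_t(0)>0,\qquad \sup_{s\ge0}|q_t(s)-q_{t'}(s)|\to0\quad\text{as }|t-t'|\to0.\tag{3.3}$$
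For the first statement, (3.1) gives $1-q_t(s)\le Ce^{-\lambda_0s}$. Take $b>0$ with $\Pr\{X\ge b\}>0$, and $k$ with $q_t(kb)\ge1/2$ on $K$. Then $q_t(0)\ge\frac12P_t\{X\ge b\}^k$. The second statement follows from (3.2), because the law of the first $k$ steps is continuous in $t$ in total variation.

To avoid periodicity, we run the walk in continuous time. Let $\Omega$ be a compact subset of the interior of $\{\mathcal M<\infty\}$. For $\omega=(t,s)\in\Omega$, let $\Xi_\omega(r)$ be the compound Poisson process with Lévy measure
$$\nu_\omega(du,dv)=e^{tv-su}\Pr\{(X,Y)\in(du,dv)\}.$$
Put $e_\omega=\int w\,\nu_\omega(dw)$. Let $n_\omega$ be the centered normal density with covariance $\Sigma_\omega=\int ww^{\top}\nu_\omega(dw)$, which is nonsingular by (1.1). The following uniform form of Stone's local limit theorem [15] is proved in Section 6.1.

**LEMMA 3.1.** *As $r\to\infty$,*
$$r\Pr\{\Xi_\omega(r)\in B\}=m(B)\,n_\omega\big((z-re_\omega)/\sqrt r\big)+o(1),$$
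*uniformly in $\omega\in\Omega$, $z\in\mathbb R^2$ and rectangles $B$ that are $L$-close to $z$. In particular, $\Pr\{\Xi_\omega(r)\in B\}\le C/(1+r)$ for all $r\ge0$.*

Let $U_t=\sum_{n\ge0}P_t\{Z_n\in\cdot\}$. The next lemma is a renewal theorem of the kind found in [4, 9, 14]. We prove the version that we need.

**LEMMA 3.2.** *Uniformly over rectangles $B$ that are $L$-close to $(u,v)$,*
$$U_t(B)\le C(1\vee u)^{-1/2}.\tag{3.4}$$
*If $v=h'(t)u$ and $u\to\infty$, then, uniformly,*
$$\sqrt u\,U_t(B)=\kappa(t)m(B)+o(1).\tag{3.5}$$

PROOF. By the strong Markov property and (3.1), $U_t(B)\le U_t([-2L,2L]\times\mathbb R)\le C$. So we may assume that $u$ is large.

Let $\omega=(t,h(t))$ and $\mu=\mu(t)$. Then $U_t(B)=\int_0^\infty\Pr\{\Xi_\omega(r)\in B\}\,dr$. Substituting $r=u/\mu+\eta\sqrt u$ gives
$$\sqrt u\,U_t(B)=\int_{\{r>0\}}u\Pr\{\Xi_\omega(r)\in B\}\,d\eta.\tag{3.6}$$
For small $|\lambda|$ and $\omega'=(t,h(t)-\lambda)$,
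$$\Pr\{\Xi_\omega(r)\in dw\}=e^{-\lambda w_1+r(\mathcal M(\omega')-1)}\Pr\{\Xi_{\omega'}(r)\in dw\},$$
and $\mathcal M(\omega')-1\le\lambda\mu+C\lambda^2$. Take $\lambda=-\operatorname{sgn}(\eta)/\sqrt u$. By Lemma 3.1,
$$\Pr\{\Xi_\omega(r)\in B\}\le\frac C{1+r}\,e^{-\mu|\eta|+Cr/u}\le\frac C{1+r}\,e^{-\mu|\eta|/2}.$$
If $r<u/(2\mu)$, then $u\le4\mu^2\eta^2$. Hence $u/(1+r)\le C(1+\eta^2)$ for all $r>0$. The integrand in (3.6) is therefore at most $C(1+\eta^2)e^{-\mu|\eta|/2}$, which proves (3.4).

Now let $z=(u,h'(t)u)=(u/\mu)e_\omega$. By Lemma 3.1, the integrand in (3.6) is $\mu\,m(B)\,n_\omega(\eta\sqrt\mu\,e_\omega)+o(1)$, uniformly for bounded $\eta$. The shear $(w_1,w_2)\mapsto(w_1,w_2-h'(t)w_1)$ preserves area and sends $e_\omega$ to $(\mu,0)$. After the shear, the second marginal of $n_\omega$ has variance $\mu h''(t)$. Thus
$$\mu\int n_\omega(\eta\sqrt\mu\,e_\omega)\,d\eta=\frac1{\sqrt\mu}\cdot\frac1{\sqrt{2\pi\mu h''(t)}}=\kappa(t).$$
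Together with the integrable bound above, this gives (3.5). □

PROOF OF THEOREM 1.1. Reversing the order of the first $n$ steps shows that
$$U_{x,t}(B)=\sum_{n\ge0}P_t\{Z_n\in B,\ S_n\le x+\underline S_n\}.$$
Fix $k$, and let $B^{(k)}$ be the random rectangle $B\cap\{u\le x+\underline S_k\}$. We compare $U_{x,t}(B)$ with
$$\sum_{n\ge k}P_t\{Z_n\in B,\ S_n\le x+\underline S_k\}=E_t[U_t(B^{(k)}-Z_k)].$$
The terms with $n<k$ contribute at most $C_k/u_0$, by Markov's inequality. If $n\ge k$ and $\underline S_n\ne\underline S_k$, then $S_j<0$ for some $j\in(k,n]$. On $\{S_j<0\}$, the rectangle $B-Z_j$ lies to the right of $B$, so (3.4) gives $U_t(B-Z_j)\le C/\sqrt{u_0}$. Hence, by (3.2),
$$\big|U_{x,t}(B)-E_t[U_t(B^{(k)}-Z_k)]\big|\le\frac{C_k}{u_0}+\sum_{j>k}E_t[U_t(B-Z_j);\,S_j<0]\le\frac{C_k}{u_0}+\frac{Ce^{-\delta k}}{\sqrt{u_0}}.$$

Next, fix $R>0$ and consider $\sqrt{u_0}\,U_t(B^{(k)}-Z_k)$ on three events.

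- On $\{|Z_k|\le R\}$, it equals $\kappa(t)m(B^{(k)})+o(1)$. This follows from (3.5), with $L+R$ in place of $L$, and from $Z_k\in G$.
- On $\{|Z_k|>R,\ S_k\le u_0/2\}$, it is at most $C$, by (3.4). This event has probability at most $C_k/R$.
- On $\{S_k>u_0/2\}$, it is at most $C\sqrt{u_0}$. This event has probability at most $C_k/u_0$.

Letting $u_0\to\infty$ and then $R\to\infty$, we obtain, uniformly,
$$\sqrt{u_0}\,E_t[U_t(B^{(k)}-Z_k)]=\kappa(t)\int_BP_t\{\underline S_k\ge u-x\}\,m(du,dv)+o(1).$$
Apply (3.2) and let $k\to\infty$. □

## 4. Uniform exact LDP.

### 4.1. *Preparations.*

Let $\Pi_x$ be the law of $(S(x),W(x))$, so that $\Pr\{W(x)\ge y\}=\Pi_x(Q)$. We have $N(x)=n$ exactly when $\max_{k\le n}S_k\le x$ and $X_{n+1}>x-S_n$. Therefore, for every regular $t$,
$$\Pi_x(du,dv)=\bar F(x-u)\,e^{h(t)u-tv}\,U_{x,t}(du,dv).$$

Let $B\subset\{u\le x\}$ be a rectangle that is $L$-close to $(u_0,v_0)$, and put $\bar F_B=\sup_B\bar F(x-u)$. Let $t$ range over a compact set of regular points. Since $U_{x,t}\le U_t$, (3.4) gives
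$$\Pi_x(B)\le C\bar F_B\,(1\vee u_0)^{-1/2}e^{h(t)u_0-tv_0}.\tag{4.1}$$
If $v_0=h'(t)u_0$ and $u_0\to\infty$, then, uniformly,
$$\Pi_x(B)=\frac{\kappa(t)}{\sqrt{u_0}}\int_B\bar F(x-u)q_t(x-u)e^{h(t)u-tv}\,m(du,dv)+o(1)\,\frac{\bar F_B\,e^{h(t)u_0-tv_0}}{\sqrt{u_0}}.\tag{4.2}$$
Indeed, each of $\bar F(x-u)$, $e^{h(t)u}$ and $e^{-tv}$ is a nonnegative monotone function of one coordinate, hence an integral of indicators of half-lines. On $B$, their product is thus a mixture of indicators of subrectangles, with total weight at most $C\bar F_Be^{h(t)u_0-tv_0}$. Integrating (1.3) over this mixture gives (4.2).

The next lemma, proved in Section 6.2, provides a grid adapted to $G$.

**LEMMA 4.1.** *There are $b,b',m_0>0$ such that $\Pr\{X\ge b\}>0$ and $m((x-b,x]\times[y,y+b'))\ge m_0$ for all $x,y\in\mathbb R$.*

For integers $k,j\ge0$, put
$$u_k=x-kb,\qquad v_j=y+jb',\qquad B_{kj}=(u_k-b,u_k]\times[v_j,v_j+b').$$
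These boxes partition $Q$, and $m_0\le m(B_{kj})\le C$. The boxes with a given $k$ form a *column*. On $B_{kj}$,
$$\bar F((k+1)b)\le\Pr\{X\ge(k+1)b\}\le\bar F(x-u)\le\bar F(kb).\tag{4.3}$$

### 4.2. *The classical form.*

PROOF OF THEOREM 1.2. Let $y=xh'(t)$ and $T=\sqrt x\,e^{xh^*(h'(t))}=\sqrt x\,e^{ty-h(t)x}$. For fixed $k$ and $j$, apply (4.2) at $(u_0,v_0)=(x,y)$. Uniformly in $t\in I$,
$$T\,\Pi_x(B_{kj})=\alpha_{kj}+o(1),\qquad \alpha_{kj}:=\kappa(t)\int_{B_{kj}}\psi_t(x-u)q_t(x-u)e^{-t(v-y)}\,dm.\tag{4.4}$$
Note that $\sum\alpha_{kj}=A_t(x,y)/\sqrt{2\pi h''(t)}$. By (3.3) and (4.3),
$$C^{-1}\psi_t((k+1)b)\,e^{-tjb'}\le\alpha_{kj}\le C\psi_t(kb)\,e^{-tjb'},\qquad \alpha_{00}\ge C^{-1}.\tag{4.5}$$
As $\bar F$ is monotone, $\sum_k\psi_t(kb)$ and $\int\psi_t$ converge or diverge together. Part (2) follows from (4.4) and (4.5), applied to arbitrarily many columns.

For part (1), let $t_0$ minimize $h$ on $I$. Then $\psi_t\le\psi_{t_0}$ for $t\in I$, and $\sum_k\psi_{t_0}(kb)<\infty$. By (4.5), $A_t$ is bounded away from $0$ and $\infty$, and $\sum\alpha_{kj}$ converges uniformly. If $u_k\ge x/2$, then (4.1) gives
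$$T\,\Pi_x(B_{kj})\le C\psi_{t_0}(kb)e^{-tjb'},$$
which is uniformly summable. In view of (4.4), it remains to prove that
$$T\sum_{k:\,u_k<x/2}\ \sum_j\Pi_x(B_{kj})\to0\qquad\text{uniformly in }t\in I.\tag{4.6}$$

Since $\psi_{t_0}$ is bounded, $\bar F(s)\le Ce^{h(t)s}$ for $t\in I$, and in particular $h\ge\beta_X$ on $I$. At most one point of $I$ has $h'=0$, and $h>\beta_X$ there by assumption. So there is $\delta>0$ such that each $t\in I$ satisfies either $\psi_t(s)\le Ce^{-\delta s}$ for all $s\ge0$, or $|h'(t)|\ge\delta$.

In the first case, (4.1) bounds the left side of (4.6) by $C\sqrt x\,e^{-\delta x/2}$.

In the second case, let $t'=t+\eta\operatorname{sgn}h'(t)$. For a small $\eta>0$ independent of $t$, the points $t'$ lie in a compact set of positive regular points, and
$$\eta|h'(t)|\le h(t')-h(t)\le\tfrac32\eta|h'(t)|.$$
Using (4.1) with $t'$, we bound the left side of (4.6) by
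$$C\sqrt x\,e^{-(t'-t)y}\sum_{u_k<x/2}e^{(h(t')-h(t))u_k}\le C\sqrt x\,e^{-\eta|h'(t)|x/4}\le C\sqrt x\,e^{-\eta\delta x/4}.$$
This proves (4.6). □

### 4.3. *Arbitrary tails.*

PROOF OF THEOREM 1.3. Write $\mathcal I=\Lambda_x(Q)$ and $\Theta=\Pi_x+\Lambda_x$. By (1.9), $|y|\le Cx$, so $x\to\infty$.

On $\mathcal C$, the gradient of $H$ is $(-h(\theta),\theta)$, and its second derivatives are $O(1/u)$. Also $H(u,v)\ge tv-h(t)u$ for all $t\in K$, with equality at $t=\theta$. Fix a large $R$. Constants written as $C$ do not depend on $R$.

*Step 1: Boxes inside the cone.* Let $L=2(b+b')$. Call $B_{kj}$ *deep* if $(u_k,v_j)+[-L,L]^2\subset\mathcal C$. For a deep box, put
$$w_{kj}=\bar F(kb)\rho(u_k,v_j),\qquad t=\theta(u_k,v_j).$$
On the square just mentioned, $\rho$ is comparable with $\rho(u_k,v_j)$, and
$$H(u,v)=tv-h(t)u+O(1/u_k),\qquad \theta=t+O(1/u_k).$$
By (4.2) and (3.3), every rectangle $B\subset Q$ therefore satisfies
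$$|\Pi_x(B\cap B_{kj})-\Lambda_x(B\cap B_{kj})|\le\epsilon(R)\,w_{kj}\qquad\text{if }u_k\ge R,$$
where $\epsilon(R)\to0$ as $R\to\infty$.

We bound $w_{kj}$ by the mass of the box on its right. If $k\ge1$, then $\bar F(x-u)\ge\bar F(kb)$ on $B_{k-1,j}$. If $k=0$, then $\bar F(x-u)\ge\Pr\{X\ge b\}>0$ on $B_{0j}$. Lemma 4.1 and (3.3) thus give $w_{kj}\le C\Lambda_x(B_{(k-1)\vee0,\,j})$. Consequently,
$$\sum_{\text{deep}}w_{kj}\le C\,\mathcal I.\tag{4.7}$$
The box $B_{00}$ is deep for large $x$, so $\mathcal I>0$. The total error from deep boxes with $u_k\ge R$ is at most $C\epsilon(R)\mathcal I$. It remains to show that all other boxes have small $\Theta$-measure.

*Step 2: Two estimates.* Let $c$ range over a fixed compact subset of $(c_1,c_2)$. If $u\le x$ is large and $cu\ge y$, then $(u,cu)$ lies in a deep box. So (4.7) gives
$$\bar F(x-u)\,e^{-uh^*(c)}\le C\sqrt u\;\mathcal I.\tag{4.8}$$

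By (4.1) and $H\ge tv-h(t)u$, we have $\Theta(B_{kj})\le C\bar F(kb)e^{h(t)u_k-tv_j}$ for all $k,j$ and $t\in K$. Hence, for fixed $t\in K$ with $t>0$ and any $v\in\mathbb R$,
$$\sum_{j:\,v_j\ge v}\Theta(B_{kj})\le C\bar F(x-u_k)\,e^{h(t)u_k-tv}.\tag{4.9}$$
For fixed $t<0$, the same bound holds for the sum over $v_j\le v$.

*Step 3: The leftmost columns.* We find a threshold $\underline u$, with $\underline u\ge R$ for large $|y|$, such that the columns with $u_k\le\underline u$ have $\Theta$-measure $o(\mathcal I)$.

First consider case (a), or case (b) with $t_1\ge0$. Choose positive $t',t''\in(t_1,t_2)$, with $c'=h'(t')$ and $c''=h'(t'')$, as follows.

- In case (a), take $t'<t''<t_2$ with $c'>c_2-\varepsilon$ and $h>\gamma$ on $[t',t_2]$. Then $0<y/x<c'<c''$.
- In case (b), take $t_1<t''<t'$ with $c'<c_1+\varepsilon$ and $h>\gamma$ on $[t_1,t']$. Then $c''<c'<y/x<0$.

In both cases, $\underline u:=y/c''$ and $u':=y/c'$ satisfy $\underline u<u'\le x$ and tend to $+\infty$.

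Between $t'$ and $t''$, define
$$\chi(t)=t-\frac{h(t)-\gamma}{h'(t)},\qquad\text{so that}\qquad \chi'=\frac{(h-\gamma)h''}{(h')^2}>0.$$
Then $y(\chi(t'')-\chi(t'))=\delta|y|$ for a constant $\delta>0$. By (4.9) with $t''$, then (1.7), and then $h(t'')>\gamma$, the columns with $u_k\le\underline u$ have $\Theta$-measure at most
$$C\bar F(x-u')\,e^{\gamma u'-t''y}\sum_{u_k\le\underline u}e^{(h(t'')-\gamma)u_k}\le C\bar F(x-u')\,e^{\gamma u'-y\chi(t'')}.$$
Since $\gamma u'-y\chi(t')=-u'h^*(c')$, (4.8) at $(u',c')$ shows that this is at most
$$C\sqrt{|y|}\,e^{-\delta|y|}\,\mathcal I.\tag{4.10}$$

Now consider case (b) with $t_1<0$, and take $\underline u=R$. The point $0$ is regular. We have $h(0)=0$: otherwise $h(0)<0$, so $E[e^{rX}]<1$ for some $r>0$ and $S_n\to-\infty$, contrary to (1.1). Thus $P_0=\Pr$, and (3.1) yields $\Theta\{u\le R\}\le C_R\bar F(x-R)$.

For large $R$ and a small fixed $\delta>0$, the region
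$$\{R\le u\le\delta|y|,\ |v-h'(0)u|\le\sqrt u\}$$
lies in $Q\cap\mathcal C$. On it, $H$ is bounded, so $\rho\ge C^{-1}u^{-1/2}$, and $\bar F(x-u)\ge\bar F(x-R)$. By Lemma 4.1 and (3.3), $\mathcal I\ge C^{-1}|y|\bar F(x-R)$ for large $|y|$. Hence $\Theta\{u\le R\}=o(\mathcal I)$.

*Step 4: The edges of the cone.* Let $u_k>\underline u$. If $B_{kj}$ is not deep, then, for a constant $L'$, it is either an *upper* box, with $v_j\ge c_2u_k-L'$, or a *lower* box, with $v_j\le c_1u_k+L'$.

Choose a positive $t_+\in(t_1,t_2)$ such that $c_+=h'(t_+)$ satisfies $c_+u\ge y$ for $\underline u\le u\le x$. In case (a), $t_+=t''$ works. In case (b), any $c_+>c_2-\varepsilon$ works, because the inequality holds at $u=0$ and at $u=x$. Since $t_+>0$, we have $\delta_+:=h^*(c_2)-h^*(c_+)>0$. By (4.9) with $t_2$ and by (4.8), the upper boxes of column $k$ have $\Theta$-measure at most
$$C\bar F(x-u_k)e^{-u_kh^*(c_2)}\le C\sqrt{u_k}\,e^{-\delta_+u_k}\,\mathcal I.$$

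In case (a), $v_j\ge y\ge(c_1+\varepsilon)u_k$. In case (b) with $t_1\ge0$, $v_j\ge y>c''u_k$. So in these cases there are no lower boxes when $R$ is large.

In case (b) with $t_1<0$, let $c_-=h'(t_1/2)$, so that $\delta_-:=h^*(c_1)-h^*(c_-)>0$. If column $k$ contains a lower box, then $y\le c_1u_k+L'\le c_-u_k$. By (4.9) with $t_1$ and by (4.8), its lower boxes have $\Theta$-measure at most $C\sqrt{u_k}\,e^{-\delta_-u_k}\mathcal I$.

Summing over $u_k\ge R$ and collecting the four steps, we find $\delta>0$ such that
$$\limsup\ \sup_{B\subset Q}\frac{|\Pi_x(B)-\Lambda_x(B)|}{\mathcal I}\le C\epsilon(R)+Ce^{-\delta R}.$$
Let $R\to\infty$. The choice $B=Q$ gives (1.8). □

## 5. Consequences of the uniform exact LDP.

PROOF OF COROLLARY 1.1. Since $t_1>0$, the first part of Step 3 applies. The integrand in (1.10) is at most $C\bar F(x-u)e^{h(t'')u-t''y}$. The computation leading to (4.10) therefore shows that the range $u\le\underline u$ contributes $o(\mathcal I)$, both to (1.10) and to $\mathcal I$.

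For $\underline u\le u\le x$, the ratio $y/u$ lies between $c''$ and $y/x$, hence in a fixed compact subset of $(c_1,c_2)$. With $\theta=\theta(u,y)\ge t_1$ and $(u,y+w)\in\mathcal C$,
$$0\le H(u,y+w)-H(u,y)-\theta w\le Cw^2/u.$$
Integrate the density of $\Lambda_x$ over $v=y+w\ge y$, or sum it with weight $d$ in the lattice case. By (3.3) and dominated convergence, the result is $1+o(1)$ times the integrand in (1.10), uniformly in $u$. □

PROOF OF COROLLARY 1.2. The function $\ell$ is bounded away from $0$ and $\infty$ on bounded intervals. Potter's bounds [2, Theorem 1.5.6] then give $p>0$ with
$$\ell(s)\le C(1+|s-s'|)^p\,\ell(s'),\qquad s,s'\ge0.\tag{5.1}$$
So (1.7) holds for every $\gamma>\beta$. If $c_*>0$, then $y\to+\infty$ and $h(t_2)>\beta$. If $c_*<0$, then $y\to-\infty$ and $h(t_1)>\beta$. In either case, Corollary 1.1 applies with $\gamma$ close to $\beta$.

Put $s=x-u$. The integrand in (1.10) equals
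$$e^{\beta x-t_*y}\,a(\theta)\kappa(\theta)\,q_\theta(s)\,\ell(s)\,u^{-1/2}e^{-\Delta(u)},\qquad \Delta(u):=H(u,y)-t_*y+\beta u.$$
Taylor's formula for $h^*$ at $c_*$ gives
$$\Delta(u)=\frac{c_*^2(u-u_*)^2}{2uh''(\tilde t)}$$
for some $\tilde t$ between $\theta$ and $t_*$. Let $w=|u-u_*|=|s-s_*|$.

If $w\le u_*^{3/5}$, then $(u,y)\in\mathcal C$, $\theta=t_*+O(u_*^{-2/5})$ and $\Delta(u)=w^2/(2\sigma^2)+O(u_*^{-1/5})$. By (3.3), the integrand is uniformly equivalent to
$$\frac{a(t_*)\,e^{\beta x-t_*y}}{|c_*|\mu(t_*)}\;g(s)\,\frac{e^{-w^2/(2\sigma^2)}}{\sqrt{2\pi}\,\sigma}.\tag{5.2}$$

If $w>u_*^{3/5}$, then $u\vee u_*\le2w^{5/3}$. So both $\Delta(u)$ and $w^2/\sigma^2$ are at least $w^{1/3}/C$. By (5.1), this range contributes at most
$$Ce^{\beta x-t_*y}\,\ell(s_*\vee0)\exp\{-u_*^{1/5}/C\}$$
to (1.10) and to the integral of (5.2). This is negligible, because restricting to $M\le\xi\le M+1$ and using (5.1) gives
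$$E[g(s_*+\sigma\xi)]\ge C^{-1}\sigma^{-p}\ell(s_*\vee0).$$
Thus (1.11) holds.

For (1.12), note that $g(s)\sim\ell(s)$ as $s\to\infty$. If $s_*\ge\varepsilon x$, then $\sigma=O(\sqrt x)$ and $g(s)\sim\ell(s_*)$ uniformly for $|s-s_*|\le x^{3/5}$. The remaining range is negligible by (5.1).

If $|z|\le M$, write
$$E[g(s_*+\sigma\xi)]=\frac1{\sqrt{2\pi}}\int_0^\infty g(\sigma r)e^{-(r-z)^2/2}\,dr.$$
For $\alpha>-1$, the range $r\le1/\sigma$ contributes $O(1/\sigma)=o(\ell(\sigma))$. On the rest, $g(\sigma r)/\ell(\sigma)\to r^\alpha$, and Potter's bounds justify dominated convergence. For $\alpha<-1$, $g$ is integrable, and we substitute $s=\sigma r$ and use dominated convergence. □

PROOF OF PROPOSITION 1.1. Condition (1.18) of [8] makes $\mathcal M$ finite near $(\tau_0,h(\tau_0))$. Condition (1.16) there says that $\beta_X<h(\tau_0)<\infty$ and $\inf_s\mathcal M(\tau_0,s)<1$. By convexity, $\mu(\tau_0)>0$. So $\tau_0$ is regular, and $\int\psi_t<\infty$ for $t$ near $\tau_0$.

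Suppose that $rX+sY\in2\pi\mathbb Z$ a.s. Then $|E[e^{isV_k}|S_k]|=1$ for every $k$. Condition (1.17) of [8] forces $s=0$. In the lattice case, condition (1.24) there forces $s\in(2\pi/d)\mathbb Z$. In both cases $rX\in2\pi\mathbb Z$ a.s., and $r=0$ because $X$ has a density component. The annihilator of $G$ is therefore $\{0\}$ or $\{0\}\times(2\pi/d)\mathbb Z$, which determines $G$. □

## 6. Auxiliary technical details.

### 6.1. *The local limit theorem on $G$.*

PROOF OF LEMMA 3.1. We use test functions with compactly supported Fourier transforms, as in [6, Chapter 10]. Since $\mathbb R^2/G$ is compact and the $n_\omega$ are uniformly Lipschitz, we may assume $z\in G$, after enlarging $L$. It suffices to consider sequences $r_k\to\infty$, $\omega_k\in\Omega$ and $z_k\in G$ along which
$$n_{\omega_k}\big((z_k-r_ke_{\omega_k})/\sqrt{r_k}\big)\to p$$
for some $p\ge0$. Put $\lambda_k=r_k\Pr\{\Xi_{\omega_k}(r_k)-z_k\in\cdot\}$, a measure on $G$. We first show that $\lambda_k\to pm$ vaguely.

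A linear change of coordinates multiplies the normalized Haar measure and the normal density by reciprocal factors. So for this claim we may take $G=\mathbb R^j\times\mathbb Z^{2-j}$, with dual group $\hat G=\mathbb R^j\times[-\pi,\pi]^{2-j}$. Let
$$\Psi_\omega(\zeta)=\int(e^{i\zeta\cdot w}-1)\,\nu_\omega(dw)=i\zeta\cdot e_\omega-\tfrac12\zeta^\top\Sigma_\omega\zeta+O(|\zeta|^3).$$
If $\Re\Psi_\omega(\zeta)=0$, then $e^{i\zeta\cdot w}=1$ on the support of $(X,Y)$, hence on $G$, and so $\zeta=0$. By compactness, $\Re\Psi_\omega(\zeta)\le-|\zeta|^2/C$ on each compact subset of $\hat G$, uniformly in $\omega$.

Let $f\in L^1(m)$ be continuous, and suppose that $\hat f(\zeta)=\int e^{-i\zeta\cdot w}f\,dm$ has compact support in $\hat G$. Fourier inversion gives
$$\int f\,d\lambda_k=\frac{r_k}{(2\pi)^2}\int_{\hat G}\hat f(\zeta)\,e^{-i\zeta\cdot z_k+r_k\Psi_{\omega_k}(\zeta)}\,d\zeta.$$
After rescaling $\zeta$ by $r_k^{-1/2}$, dominated convergence shows that this tends to $p\hat f(0)=p\int f\,dm$.

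This class of functions is closed under multiplication by characters. It contains the strictly positive function
$$f_0(w)=\prod_{i=1}^2\frac{\sin^2w_i+\sin^2(\sqrt2\,w_i)}{w_i^2}.$$
By Lévy's continuity theorem, $f_0\lambda_k\to pf_0m$ weakly. Hence $\lambda_k\to pm$ vaguely.

Return to the original coordinates. Only finitely many connected components of $G$ meet $[-L,L]^2$, and each is open and closed in $G$. A component is a point, a line or the plane, and $m$ restricts to a point mass or to a multiple of Lebesgue measure on it. A rectangle meets a line in an interval. Pólya's theorem on the uniform convergence of distribution functions to a continuous limit now shows that $\lambda_k(B)-pm(B)\to0$ uniformly over rectangles $B\subset[-L,L]^2$. □

### 6.2. *The grid.*

PROOF OF LEMMA 4.1. By (1.1), $\Pr\{X>0\}>0$. The projection of $G$ on the first axis is either $b\mathbb Z$ for some $b>0$, or dense.

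In the first case, $\Pr\{X\ge b\}>0$. Since $G$ spans the plane, the projection is not injective on $G$. So $G$ contains a vector $(0,b')$ with $b'>0$, as well as a vector with first coordinate $b$. Every rectangle $(x-b,x]\times[y,y+b')$ is a fundamental domain for the lattice generated by these two vectors. By the invariance and normalization of $m$, its measure is $bb'$.

In the second case, take any $b>0$ with $\Pr\{X\ge b\}>0$. The open $G$-invariant sets $G+(-b/6,b/6)\times(-n,n)$ increase to $\mathbb R^2$. As $\mathbb R^2/G$ is compact, one of them equals $\mathbb R^2$. With this $n$ and $b'=2n+b$, every rectangle with sides $b$ and $b'$ contains an open disc of radius $b/3$ centered at a point of $G$. All such discs have the same positive $m$-measure. □
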